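\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage[utf8]{inputenc}
\usepackage{enumerate}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Aa}{\mathbb{A}}
\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\oQ}{\overline{\mathbb{Q}}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\DDD}{\mathscr{D}}
\newcommand{\EEE}{\mathscr{E}}
\newcommand{\fc}{\mathfrak{c}}
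\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}

\title{Hilbert properties over extensions with restricted ramification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that all Kummer varieties over number fields have the Hilbert property over the maximal extension of $\Qq$ unramified outside a large finite set of primes. Finite quotients of abelian varieties and compact Shimura varieties have the weak Hilbert property over such a field. For general elliptic fibrations with a section and a rational base, defined over a totally real field, we obtain the Hilbert property already over a $\Zz_p$-extension of a number field.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
The main open problem about the Hilbert property HP \cite{Serre} and the weak Hilbert property WHP \cite{CZ} is a conjecture of Campana and Corvaja--Zannier. It predicts that a smooth projective variety over a number field acquires WHP in a finite extension exactly if it is special, see \cite[Conj.~1.7]{CDJLZ} and the survey \cite{FehmJav}. Two basic test cases are Kummer varieties and elliptic fibrations. The conjecture is known for Kummer surfaces \cite{GM1}, Kummer varieties of hyperelliptic Jacobians \cite{GH}, generalized Kummer varieties \cite{Xu} and K3 surfaces with two elliptic fibrations \cite{GM2}. It is open for the Kummer variety of a general abelian variety of large dimension, and for a general elliptic K3 surface with a section.

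Bary-Soroker, Fehm and Petersen \cite{BFP} showed that HP and WHP persist in {\em small} extensions, i.e.\ algebraic extensions with finitely many subextensions of each degree. They also showed that these properties can be gained in a small extension, by constructing one that is pseudo-algebraically closed (PAC).

Here we prove that they are gained, for large classes of varieties, in small extensions that occur naturally in number theory and are not PAC. For a finite set $S$ of prime numbers let $\Qq_S$ be the maximal extension of $\Qq$ that is unramified at all primes outside $S$. A statement holds {\em for $S$ large} if it holds whenever $S$ contains a certain finite set.

\begin{theorem}[cf.\ Prop.~\ref{AQ:main} and Cor.~\ref{AQ:kummer}]\label{int:AQ}
Let $X$ be a smooth projective variety over a number field that is geometrically birational to the quotient of an abelian variety by a finite group. Then $X_{\Qq_S}$ has WHP for $S$ large. In particular, every Kummer variety has HP over $\Qq_S$ for $S$ large.
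\end{theorem}

The same method applies to varieties of general type in every dimension, for example to the Fermat quartic curve that appears in \cite[Prop.~5.8]{BFP}:

\begin{theorem}[cf.\ Prop.~\ref{SH:main}]\label{int:SH}
Let $X$ be a smooth projective variety over a number field such that $X(\Cc)$ is the quotient of a bounded symmetric domain by a torsion-free arithmetic group. Then $X_{\Qq_S}$ has WHP for $S$ large.
\end{theorem}

For elliptic fibrations a much smaller field suffices. There is no restriction on the degree of the discriminant, so the result covers elliptic K3 surfaces with a single fibration as well as surfaces of Kodaira dimension one (Example \ref{EF:ex}).

\begin{theorem}[cf.\ Prop.~\ref{EF:main}]\label{int:EF}
Let $K$ be a totally real number field and $p$ a prime that splits completely in $K$. Let $X\to\Pp^n_K$ be a dominant morphism of normal $K$-varieties whose generic fiber is an elliptic curve with nonconstant $j$-invariant and without an isogeny of prime degree over $\oQ(\Pp^n)$. Then $X$ has HP over a $\Zz_p$-extension of a finite extension of $K$.
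\end{theorem}

These theorems do not settle the conjecture for the varieties in question, since the extensions are infinite.

The first two rest on a statement about arbitrary smooth projective varieties: once a branch locus is fixed, a single field $\Qq_S$ has points that avoid any finitely many ramified covers with that branch locus (Proposition \ref{BL:main}). We find these points above roots of unity under a Belyi map. Roots of unity serve as an infinite supply of solutions to the unit equation, much as cyclotomic units do in \cite{SV}. The remaining covers are handled by moving the points, with the group law of a twist in Theorem \ref{int:AQ} and with Hecke correspondences in Theorem \ref{int:SH}. The use of twists is taken from \cite[Appendix 1]{CZ}, \cite{GH} and especially \cite[Thm.~2.5]{Xu}. The proof of Theorem \ref{int:EF} is independent of this and uses CM points on Shimura curves.

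\section{Points above roots of unity}

\noindent
All number fields are subfields of $\oQ\subseteq\Cc$. Our terminology is that of \cite{BFP}. Varieties are integral, and a {\em cover} is a finite surjective morphism between normal varieties. A set $T\subseteq X(K)$ is {\em thin} (resp.\ {\em strongly thin}) if, outside some proper closed subset of $X$, each of its points lifts to a $K$-point on one of finitely many covers of degree $>1$ (resp.\ ramified covers). The variety $X$ has HP (resp.\ WHP) if $X(K)$ is not thin (resp.\ not strongly thin). Covers that are not geometrically irreducible have no rational points and will be ignored.

By Hermite's theorem, $\Qq_S$ is small over each number field it contains, and the same is true of a $\Zz_p$-extension of a number field. So the following applies to all our fields.

\begin{lemma}[{\cite[Prop.~4.2]{BFP}}]\label{RU:small}
Let $X$ be a geometrically irreducible normal variety over a number field $K$, and let $L/K$ be small. A subset of $X(K)$ that is not thin (resp.\ not strongly thin) in $X$ is not thin (resp.\ not strongly thin) in $X_L$.
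\end{lemma}

We write $\mu$ for the group of roots of unity of $2$-power order. A point of $\Pp^1(\oQ)$ is {\em cyclotomic} if it is $0$, $\infty$ or a root of unity of any order. We need the irreducibility theorem of Dvornicich and Zannier:

\begin{theorem}[{\cite[Cor.~1]{DZ}}]\label{RU:DZ}
Let $F$ be a number field, and let $P\in F[T,Y]$ be such that $P(T^m,Y)$ is absolutely irreducible for all $m\geq1$. Then $P(\zeta,Y)$ is irreducible over $F(\zeta)$ for all but finitely many roots of unity $\zeta$.
\end{theorem}

\begin{lemma}\label{RU:val}
Let $F$ be a number field, $b\in F$ not cyclotomic, $e\geq2$, and $S$ a finite set of primes. Only finitely many $\zeta\in\mu$ satisfy $e\mid v_\fq(\zeta-b)$ for all primes $\fq$ of $F(\zeta)$ that do not lie above $S$.
\end{lemma}

\begin{proof}
Choose $k\geq2$ with $F\cap\Qq(\mu)\subseteq\Qq(\mu_{2^k})$, and put $F_0=F(\mu_{2^k})$. Let $\zeta$ have the stated property and order $2^n$ with $n\geq k+3$. Its minimal polynomial over $F_0$ is $T^{2^{n-k}}-\zeta_0$ for some $\zeta_0\in\mu_{2^k}$, so
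$$
 N_{F(\zeta)/F_0}(b-\zeta)=b^{2^{n-k}}-\zeta_0 .
$$
All valuations of this element of $F_0^\times$ at primes outside $S$ are divisible by $e$. Such elements fall into finitely many classes modulo $e$-th powers. Hence $b^{2^{n-k-3}}$ is the $x$-coordinate of an $F_0$-point on one of finitely many curves $cy^e=x^8-\zeta_0$. These curves have genus at least $3$, and the powers of $b$ are pairwise distinct. So $n$ is bounded by Faltings's theorem.
\end{proof}

\begin{proposition}\label{RU:main}
Let $Z$ be a smooth projective geometrically irreducible curve over $\Qq_S$, and let $\gamma\colon Z\to\Pp^1$ be a cover with a branch point that is not cyclotomic. Then there are only finitely many $z\in Z(\Qq_S)$ with $\gamma(z)\in\mu$.
\end{proposition}

\begin{proof}
We are free to enlarge $S$. Write $\gamma=u^r$ with $u\in\oQ(Z)$ and $r$ maximal. If $\gamma(z)\in\mu$, then $\varepsilon u(z)\in\mu$ for some $\varepsilon$ with $\varepsilon^r=1$. Each of the functions $\varepsilon u$ again has a branch point that is not cyclotomic. We may therefore assume that $\gamma$ is not a proper power in $\oQ(Z)$.

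Let $b$ be the given branch point and write $\gamma^*(b)=\sum e_ic_i$ with $e_1\geq2$. Choose a number field $F$ over which $Z$, $\gamma$ and the $c_i$ are defined. After enlarging $S$ we have $2\in S$, $F\subseteq\Qq_S$ and $b\in R:=\OO_F[1/S]$. We may also assume that $\gamma$ extends to a finite flat morphism from a smooth projective $R$-curve to $\Pp^1_R$, such that the pullback of the section $b$ is $\sum e_ic_i$ with pairwise disjoint sections $c_i$.

Write $F(Z)=F(\gamma,y)$ with $P(\gamma,y)=0$, where $P\in F[T,Y]$ is irreducible and monic in $Y$. Since $\gamma$ is not a proper power, $\oQ(Z)(\gamma^{1/m})$ has degree $m$ over $\oQ(Z)$, hence degree $\deg(\gamma)$ over $\oQ(\gamma^{1/m})$. Thus $P(T^m,Y)$ is absolutely irreducible for every $m$. By Theorem \ref{RU:DZ}, for all but finitely many $\zeta\in\mu$ the points of $\gamma^{-1}(\zeta)$ are conjugate over $F(\zeta)$.

Take such a $\zeta$, and suppose that one point of $\gamma^{-1}(\zeta)$ is $\Qq_S$-rational. Then all of them are, because $\Qq_S/F(\zeta)$ is Galois. Let $\fq$ be a prime of $F(\zeta)$ outside $S$ with $v_\fq(\zeta-b)\neq0$, so that $v_\fq(\zeta-b)>0$. Extend $v_\fq$ to a valuation $v$ of $\Qq_S$. Its value group is still $\Zz$. The fiber of $\gamma$ over $\zeta$ is finite and flat over the valuation ring of $v$, and it has the same reduction as the fiber over $b$. So some $z\in\gamma^{-1}(\zeta)\subseteq Z(\Qq_S)$ has the same reduction as $c_1$. If $s$ is a local equation of the section $c_1$ at this point, then $\gamma-b$ is $s^{e_1}$ times a unit, and therefore
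$$
 v_\fq(\zeta-b)=e_1v(s(z))\in e_1\Zz .
$$
By Lemma \ref{RU:val} this leaves finitely many possibilities for $\zeta$.
\end{proof}

\section{Covers with prescribed branch locus}

\noindent
Proposition \ref{RU:main} shows that certain points do not lift. The points themselves come from the Chevalley--Weil theorem, which we use in the following form. A finite \'etale morphism $V\to U$ over a number field spreads out to a finite \'etale morphism of integral models away from finitely many primes. So for $S$ large, the preimages of an $S$-integral point of $U(\Qq_S)$ lie in $V(\Qq_S)$. If $U$ is projective, every point is $S$-integral.

A {\em Belyi map} on a smooth projective curve $D$ over $\oQ$ is a cover $\beta\colon D\to\Pp^1$ that is \'etale outside $\{0,1,\infty\}$. We attach to it the infinite set
$$
 \Xi_\beta=\beta^{-1}(\mu\setminus\{1\}).
$$
For $\zeta\in\mu\setminus\{1\}$ both $\zeta$ and $1-\zeta$ are units away from $2$. Hence, for any model of $D$ over a number field,
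\begin{equation}\label{BL:rat}
 \Xi_\beta\subseteq D(\Qq_S)\quad\text{for $S$ large.}
\end{equation}

\begin{lemma}\label{BL:belyi}
For every finite set $C\subseteq D(\oQ)$ there is a Belyi map $\beta$ on $D$ such that no point of $\beta(C)$ is cyclotomic.
\end{lemma}

\begin{proof}
By \cite[Thm.~2.5]{Mochizuki}, see also \cite{SZ}, there is a Belyi map $\beta_0$ with $\beta_0(C)\cap\{0,1,\infty\}=\emptyset$. Choose a prime $\ell$ such that $\beta_0(c)$ and $1-\beta_0(c)$ are units above $\ell$ for all $c\in C$. The polynomial
$$
 \lambda(t)=\frac{(\ell+1)^{\ell+1}}{\ell^\ell}\,t^\ell(1-t)
$$
is a Belyi map that sends $\{0,1,\infty\}$ into itself. So $\beta=\lambda\circ\beta_0$ is a Belyi map, and for $c\in C$ the algebraic number $\beta(c)$ has negative valuation above $\ell$.
\end{proof}

\begin{proposition}\label{BL:main}
Let $X$ be a smooth projective geometrically irreducible variety of positive dimension over a number field, and let $U\subseteq X$ be open and nonempty. There are a smooth projective curve $D\subseteq X_{\oQ}$ and a Belyi map $\beta$ on $D$ such that, for $S$ large,
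\begin{enumerate}[(a)]
\item $\pi_1((D\cap U)(\Cc))\to\pi_1(U(\Cc))$ is surjective,
\item $\Xi_\beta\subseteq U(\Qq_S)$, and
\item for every ramified cover $Y\to X_{\Qq_S}$ that is \'etale over $U$, only finitely many points of $\Xi_\beta$ lift to $Y(\Qq_S)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $D$ be a general linear section of dimension one in a projective embedding of $X_{\oQ}$. Then (a) is the Lefschetz theorem for quasi-projective varieties \cite[Part II, \S5.1]{GMac}. Moreover $D$ meets every divisorial component of $X\setminus U$, and it does so transversally at smooth points of $X\setminus U$. Choose $\beta$ by Lemma \ref{BL:belyi} with $C=D\setminus U$. Then $\Xi_\beta\subseteq U$, and (b) follows from \eqref{BL:rat}.

Let $Y$ be as in (c). By (a) its restriction to $D\cap U$ is geometrically irreducible. Let $Z\to D$ be the smooth completion of this restriction. By purity of the branch locus, a small loop around some divisorial component of $X\setminus U$ acts nontrivially on the fibers of $Y$. By transversality we can take for it a loop in $D$ around a point $c\in D\setminus U$. So $Z\to D$ is ramified above $c$, and $\beta(c)$ is a branch point of the composite $Z\to D\to\Pp^1$. Now (c) follows from Proposition \ref{RU:main}.
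\end{proof}

\begin{remark}
The set $S$ depends on $U$, so this does not say that $X_{\Qq_S}$ has WHP. In fact $\Xi_\beta$ is strongly thin in $D_{\Qq_S}$, as it lifts to the curve $y^{2^k}=\beta$ for every $k$.
\end{remark}

\section{Quotients of abelian varieties}

\noindent
Let $A$ be a nonzero abelian variety over $\oQ$, and let $G$ be a finite group of automorphisms of the variety $A$, not necessarily fixing the origin. Write $q\colon A\to A/G$ for the quotient map. Let $X$ be a smooth projective variety over a number field $K$ with $X_{\oQ}$ birational to $A/G$. After enlarging $K$, we can assume that $A$, the elements of $G$ and the birational map are defined over $K$. We identify a nonempty open $U\subseteq X$ with an open subset of $A/G$ over which $q$ is a $G$-torsor, and we fix $D$ and $\beta$ as in Proposition \ref{BL:main}.

We use two known results.

\begin{theorem}[{\cite[Thm.~1.3]{CDJLZ}}]\label{AQ:CDJLZ}
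If $A'$ is an abelian variety over a number field $F$, then no Zariski-dense subgroup of $A'(F)$ is strongly thin in $A'$.
\end{theorem}

\begin{theorem}[{\cite[Thm.~1.1]{BKS}}]\label{AQ:BKS}
Let $C$ be an irreducible curve in a semiabelian variety over $\oQ$ that is not contained in a proper algebraic subgroup. Then only finitely many points of $C$ lie in algebraic subgroups of codimension at least $2$.
\end{theorem}

For $g\in G$ let $g^0=g-g(0)$ be its linear part. As in \cite[proof of Thm.~2.5]{Xu} we consider
$$
 \nu\colon A\to A,\qquad \nu(a)=\sum_{g\in G}(g^0)^{-1}(g(a)).
$$
This is a translate of multiplication by $|G|$, and $\nu(g(a))=g^0(\nu(a))$ for all $g\in G$.

\begin{lemma}\label{AQ:dense}
For all but finitely many $a\in q^{-1}(\Xi_\beta)$, the point $\nu(a)$ generates a Zariski-dense subgroup of $A$.
\end{lemma}

\begin{proof}
By Proposition \ref{BL:main}(a), the curve $C_0=q^{-1}(D\cap U)$ is irreducible, and its fundamental group surjects onto that of $q^{-1}(U)$, hence onto that of $A$. So neither $C_0$ nor $\nu(C_0)$ lies in a translate of a proper abelian subvariety. Let $C\subseteq A\times\Gm$ be the closure of the image of $C_0$ under $(\nu,\beta\circ q)$. A connected algebraic subgroup of $A\times\Gm$ is the product of its projections, and $\beta\circ q$ is nonconstant. Hence $C$ is not contained in a proper algebraic subgroup.

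If $a\in q^{-1}(\Xi_\beta)$ and $\nu(a)$ lies in a proper algebraic subgroup $H$ of $A$, then the image of $a$ in $C$ lies in $H\times\mu_{2^n}$ for some $n$. By Theorem \ref{AQ:BKS} this happens for finitely many $a$.
\end{proof}

\begin{proposition}\label{AQ:main}
The variety $X_{\Qq_S}$ has WHP for $S$ large.
\end{proposition}

\begin{proof}
Let $S$ be such that $K\subseteq L:=\Qq_S$ and Proposition \ref{BL:main} holds. Let $Y_1,\dots,Y_r$ be ramified covers of $X_L$, and let $U_0\subseteq U_L$ be open and nonempty. We have to find a point of $U_0(L)$ that lifts to no $Y_i(L)$.

By Proposition \ref{BL:main} and Lemma \ref{AQ:dense} there is $a\in A(\oQ)$ with the following properties: $\nu(a)$ generates a dense subgroup, $x:=q(a)$ lies in $U(L)$, and $x$ does not lift to $Y_i(L)$ whenever $Y_i$ is \'etale over $U$. Let $F\subseteq L$ be a finite extension of $K$ with $x\in U(F)$. For $\sigma\in\Gal(\oQ/F)$ there is a unique $g_\sigma\in G$ with $g_\sigma(\sigma a)=a$, and $\sigma\mapsto g_\sigma$ is a homomorphism. Let $A'$ be the twist of the variety $A_F$ on whose geometric points $\sigma$ acts by $z\mapsto g_\sigma(\sigma z)$. Then $q$ becomes an $F$-morphism $q'\colon A'\to (A/G)_F$. For $n\in\Zz$ we have
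$$
 g_\sigma\big(\sigma(a+n\nu(a))\big)=g_\sigma(\sigma a)+n\,g_\sigma^0(\nu(\sigma a))=a+n\nu(a).
$$
So $A'$, with $a$ as origin, is an abelian variety over $F$ for which $A'(F)$ is dense.

Put $V=(q')^{-1}(U)_L$. Let $W_{ij}\to A'_L$ be the normalizations of $A'_L$ in the connected components of $Y_i\times_{X_L}V$. If $z\in V(L)$ lifts to no $W_{ij}(L)$, then $q'(z)$ lifts to no $Y_i(L)$.

Suppose that $W_{ij}\to A'_L$ is \'etale. As $W_{ij}|_V\to Y_i|_U$ is \'etale and surjective, $Y_i$ is then \'etale over $U$. By the choice of $x$, the origin $a$ does not lift to $W_{ij}(L)$. If $W_{ij}(L)\neq\emptyset$, then $W_{ij}\to A'_L$ is an isogeny followed by a translation. In that case the image of $W_{ij}(L)$ is a coset of a subgroup that contains $m_{ij}A'(L)$, where $m_{ij}$ is the degree of $W_{ij}$. This coset misses the origin, so it misses $m_{ij}A'(L)$.

Let $m$ be the product of these $m_{ij}$. No point of the dense subgroup $\Omega=mA'(F)$ lifts to an $L$-point of an \'etale $W_{ij}$. By Theorem \ref{AQ:CDJLZ} and Lemma \ref{RU:small}, $\Omega$ is not strongly thin in $A'_L$. So some $z\in\Omega\cap(q')^{-1}(U_0)$ does not lift to an $L$-point of a ramified $W_{ij}$ either, and $q'(z)$ is the required point.
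\end{proof}

\begin{corollary}\label{AQ:kummer}
Let $X$ be a smooth projective variety over a number field that is geometrically birational to $A/\{\pm1\}$ for an abelian variety $A$. Then $X_{\Qq_S}$ has HP for $S$ large.
\end{corollary}

\begin{proof}
The manifold $X(\Cc)$ is simply connected \cite{Spanier}, so every geometrically irreducible cover of degree $>1$ is ramified.
\end{proof}

\begin{example}
Let $E$ be an elliptic curve over $\Qq$, let $A$ be the kernel of the sum map $E^7\to E$, and let $G=\Zz/7\Zz$ permute the factors. The cover $A\to A/G$ and all its twists are ramified over a smooth projective model $X$. So WHP for $X$ over $\Qq$ would make $E$ gain rank in infinitely many cyclic fields of degree $7$, which is not expected to happen \cite{DFK}. Over $\Qq_S$ the variety $X$ has WHP all the same.
\end{example}

\section{Shimura varieties}

\noindent
In this section $\DDD$ is a bounded symmetric domain of dimension $n\geq1$, $G=\mathrm{Aut}(\DDD)^0$, and $\Gamma\subseteq\mathrm{Aut}(\DDD)$ is a torsion-free cocompact arithmetic subgroup. Let $X$ be a smooth projective variety over a number field with $X(\Cc)=\Gamma\backslash\DDD$.

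If $\delta\in G$ commensurates $\Gamma$, then $X_\delta=(\Gamma\cap\delta^{-1}\Gamma\delta)\backslash\DDD$ carries two finite \'etale maps
$$
 f_\delta,h_\delta\colon X_\delta\to X_\Cc,
$$
induced by $z\mapsto z$ and by $z\mapsto\delta z$. Each of them descends to an \'etale cover of $X_{\oQ}$. The two resulting models of $X_\delta$ have ample canonical bundle, so the scheme of isomorphisms between them is finite. Hence the whole correspondence is defined over $\oQ$.

The elements commensurating $\Gamma$ form a dense subgroup of $G$, because $\Gamma$ is arithmetic. A dense subgroup of a connected semisimple Lie group contains a finitely generated dense subgroup \cite{BG}, and we fix such a subgroup $\Lambda$. We apply Chevalley--Weil to the correspondences of a finite symmetric set of generators of $\Lambda$. For $S$ large, it shows that the preimage of $X(\Qq_S)$ in $\DDD$ is stable under these generators, and thus under $\Lambda$. In other words,
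\begin{equation}\label{SH:stable}
 h_\delta\big(f_\delta^{-1}(X(\Qq_S))\big)\subseteq X(\Qq_S)\quad\text{for all }\delta\in\Lambda .
\end{equation}

We will use $\Lambda$ to move a fixed curve into general position with respect to given covers. The first step is local.

\begin{lemma}\label{SH:local}
Let $O\subseteq\DDD$ be an open ball with center $w$. Let $V\subseteq O\times\Cc^k$ be a closed normal analytic subspace of pure dimension $n$ such that the projection $\pi\colon V\to O$ is finite of degree at least $2$ and $\pi^{-1}(w)$ is a single point. Let $\iota$ be a holomorphic map from the closed unit disc to $O$ with $\iota(0)=w$, such that the image of the unit circle misses the branch locus of $\pi$. Then for all $g$ in a dense open subset of a neighborhood of $1\in G$, the map $g\circ\iota$ has no holomorphic lift to $V$.
\end{lemma}

\begin{proof}
Let $N$ be a small contractible neighborhood of $1$. Over the unit circle, $\iota$ has finitely many continuous lifts $s$ to $V$. Each of them deforms uniquely to a lift $s_g$ of $g\circ\iota$ over the circle, depending real analytically on $g\in N$, and all lifts of $g\circ\iota$ over the circle arise in this way. The map $s_g$ extends holomorphically to the disc if and only if the negative Fourier coefficients of its coordinates vanish. The extension is then a lift of $g\circ\iota$ to $V$, by the maximum principle. These Fourier coefficients are real analytic functions on $N$, so it is enough to show that for each $s$ they do not all vanish identically.

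Suppose they do. Then $g\mapsto s_g(0)$ is continuous by Cauchy's formula, and $\pi(s_g(0))=gw$. The orbit map $g\mapsto gw$ has a continuous local section, so $\pi$ has a continuous section over a smaller ball $O'$ around $w$. But $\pi^{-1}(O')$ is connected, since each of its components meets $\pi^{-1}(w)$. By normality it remains connected after removing the preimage of the branch locus. A connected covering of degree at least $2$ has no section, a contradiction.
\end{proof}

Let $D\subseteq X_{\oQ}$ be a general linear section of dimension one in a projective embedding, and let $\beta$ be any Belyi map on $D$. The preimage $\tilde D$ of $D$ in $\DDD$ is connected by the Lefschetz theorem, and hence so is each $D_\delta:=f_\delta^{-1}(D)$. We also write $\beta$ for its pullbacks to $\tilde D$ and to $D_\delta$.

\begin{lemma}\label{SH:move}
Let $Y$ be a disjoint union of finitely many ramified covers of $X_\Cc$, and let $\Delta\subseteq X_\Cc$ be a divisor containing their branch loci. There is $\delta\in\Lambda$ with $h_\delta(D_\delta)\not\subseteq\Delta$ such that every component of the normalization of $D_\delta\times_{h_\delta,X_\Cc}Y$ is ramified above a point of $D_\delta$ at which $|\beta|\notin\{0,1,\infty\}$.
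\end{lemma}

\begin{proof}
Let $\tilde\Delta\subseteq\DDD$ be the preimage of $\Delta$. Choose $z_*\in\tilde D$ and $\delta_0\in\Lambda$ with $\delta_0z_*\notin\tilde\Delta$. For $g\in G$ consider
$$
 Z(g)=\{(z,y)\in\tilde D\times Y(\Cc): g\delta_0z\text{ and }y\text{ have the same image in }X(\Cc)\}.
$$
This analytic curve is finite over $\tilde D$, and each of its irreducible components surjects onto $\tilde D$. If $g\in\Lambda$ and $\delta=g\delta_0$, then $Z(g)$ is the pullback of $D_\delta\times_{h_\delta,X_\Cc}Y$ along the covering $\tilde D\to D_\delta$. As $\Lambda$ is dense, it suffices to find a nonempty open set of $g$ near $1$ for which each component of the normalization of $Z(g)$ is ramified above a point with $|\beta|\notin\{0,1,\infty\}$.

We first claim that each irreducible component of $Z(1)$ contains a point $(z,y)$ such that $Y\to X_\Cc$ is ramified at $y$. Let $Y'$ be a connected component of $X_{\delta_0}\times_{h_{\delta_0},X_\Cc}Y$. It is a ramified cover of $X_{\delta_0}$, so by purity its ramification locus contains a divisor. The preimage $Z'$ of $D_{\delta_0}$ in $Y'$ is the preimage of a linear space of codimension $n-1$ under a finite map from $Y'$ to projective space. Thus $Z'$ meets the ramification locus, and it is connected \cite[Thm.~3.3.3]{Lazarsfeld}. If an irreducible component of $Z'$ missed the ramification locus, then $Z'$ would be smooth along it. It would then be a connected component, hence all of $Z'$, which is absurd. The claim follows by pulling back to $\tilde D$.

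Let $P_1,\dots,P_d$ be the points of $Z(1)$ above $z_*$. On the irreducible component through $P_j$ choose $(z_j,y_j)$ as in the claim. Choose a small neighborhood $V_j$ of $y_j$ over a ball around $\delta_0z_j$, and a small closed disc $B_j\subseteq\tilde D$ centered at $z_j$, such that $V_j$ and $\iota=\delta_0|_{B_j}$ satisfy the hypotheses of Lemma \ref{SH:local}. Join $P_j$ to a point of $B_j^\circ\times V_j$ by a path in $Z(1)$ that avoids the preimage of $\Delta$.

For $g$ near $1$ these finitely many paths deform to paths in $Z(g)$ with the same projections to $\tilde D$. The deformed paths still avoid the preimage of $\Delta$ and still end in $B_j^\circ\times V_j$, and their starting points are all the points of $Z(g)$ above $z_*$. Hence every irreducible component of $Z(g)$ contains an irreducible component of $Z(g)\cap(B_j^\circ\times V_j)$ for some $j$. By Lemma \ref{SH:local}, for $g$ in a dense open subset of a neighborhood of $1$, the latter has degree at least $2$ over the disc $B_j^\circ$. Its normalization is therefore ramified above some $z\in B_j$, and necessarily $g\delta_0z\in\tilde\Delta$.

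It remains to control $\beta(z)$. The set $T$ of $z\in\bigcup_jB_j$ with $|\beta(z)|\in\{0,1,\infty\}$ is compact and semianalytic of real dimension at most $1$. Since $\tilde\Delta$ has real codimension $2$ and the orbit maps are submersions, the set $\{(g,z)\in G\times T: g\delta_0z\in\tilde\Delta\}$ has dimension less than $\dim G$. Its projection to $G$ is closed and of measure zero. Removing it leaves the open set we need.
\end{proof}

\begin{proposition}\label{SH:main}
The variety $X_{\Qq_S}$ has WHP for $S$ large.
\end{proposition}

\begin{proof}
Let $S$ be such that \eqref{BL:rat} and \eqref{SH:stable} hold. Let $Y$ be a disjoint union of finitely many ramified covers of $X_{\Qq_S}$, and let $\Delta$ be any divisor containing their branch loci. We have to find a point of $X(\Qq_S)\setminus\Delta$ that does not lift to $Y(\Qq_S)$.

Choose $\delta$ by Lemma \ref{SH:move} and put $\Xi'=f_\delta^{-1}(\Xi_\beta)$, an infinite subset of $D_\delta$. Then $h_\delta(\Xi')\subseteq X(\Qq_S)$, and only finitely many points of $\Xi'$ map into $\Delta$. Let $Z_1,\dots,Z_s$ be the components of the normalization of $D_\delta\times_{h_\delta,X}Y$ over $\oQ$. Choose $S'\supseteq S$ such that the correspondence, $\beta$ and the $Z_j$ are defined over $\Qq_{S'}$, and such that $\Xi'\subseteq D_\delta(\Qq_{S'})$. This is possible by Chevalley--Weil.

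Let $\xi\in\Xi'$ be such that $h_\delta(\xi)$ is not in $\Delta$ and lifts to $Y(\Qq_S)$. Then $\xi$ lifts to a point of some $Z_j(\Qq_{S'})$, and the composite $\gamma_j\colon Z_j\to D_\delta\xrightarrow{\beta}\Pp^1$ sends this point into $\mu$. Each $\gamma_j$ has a branch point of absolute value different from $0$, $1$ and $\infty$. By Proposition \ref{RU:main}, applied to $S'$, there are only finitely many such $\xi$.
\end{proof}

\begin{example}
The Fermat curve $x^4+y^4=z^4$ is uniformized by a subgroup of finite index of the triangle group $(4,4,4)$, which is arithmetic \cite{Takeuchi}. So it has WHP over $\Qq_S$ for $S$ large, although it has only finitely many points over each number field. Here WHP cannot be improved to HP, because for $S$ large all $\Qq_S$-points lift to any given \'etale cover.
\end{example}

\begin{question}
Does every smooth projective geometrically irreducible curve over a number field have WHP over $\Qq_S$ for $S$ large?
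\end{question}

\section{Elliptic fibrations}

\noindent
Finally, let $K$ be a totally real number field and $\fp$ a prime of $K$ with $K_\fp=\Qq_p$. It is well known that CM points make the rank of a modular elliptic curve grow in suitable ring class towers, see \cite{CV} for much finer results. What we need is one tower that serves a whole family of curves.

\begin{lemma}\label{EF:tower}
For every prime $\fq\neq\fp$ of $K$ there is a $\Zz_p$-extension $L$ of a finite extension of $K$ with the following property. If $E$ is a modular elliptic curve over $K$ with $v_\fq(j(E))<0$, then $E(L)$ has infinite rank, and $E(L)/mE(L)$ is infinite for every $m\geq2$.
\end{lemma}

\begin{proof}
Fix a totally imaginary quadratic extension $M/K$ in which $\fq$ is inert. Let $R$ consist of $\fp$, $\fq$ and the primes that ramify in $M$. The conductor exponent of an elliptic curve over $K_v$ is bounded in terms of $K_v$ \cite[Thm.~IV.10.4]{Silverman}. Choose an ideal $\fc$ supported on $R$ whose exponent at each $v\in R$ exceeds this bound, and such that $1+\fc\OO_{K,\fq}$ consists of squares. Write $\OO_\mathfrak{a}=\OO_K+\mathfrak{a}\OO_M$. Let $L$ be the union over $k$ of the ring class fields of $M$ of conductor $\fc\fp^k$, which correspond to the subgroups $M^\times\hat K^\times\hat\OO_{\fc\fp^k}^\times$ of the finite id\`eles. The $p$-adic Lie group $\OO_{M,\fp}^\times/\OO_{K,\fp}^\times$ has dimension one and $\OO_M^\times/\OO_K^\times$ is finite. So $\Gal(L/M)$ has an open subgroup isomorphic to $\Zz_p$.

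Let $E$ be as in the statement. Let $\pi$ be its automorphic representation, which has trivial central character, and let $n_v$ be the conductor exponents. Let $B$ be the quaternion algebra over $K$ that is ramified exactly at
\begin{enumerate}[(i)]
\item all real places but a fixed one,
\item the primes $v\notin R$ that are inert in $M$ and have $n_v$ odd, and
\item the prime $\fq$, if this is needed to make the number of places even.
\end{enumerate}
None of these places splits in $M$, so we can fix an embedding $M\subseteq B$. The representation $\pi_v$ is square integrable at all of them. Indeed, a principal series with trivial central character has even conductor exponent, and $\pi_\fq$ is the twist of the Steinberg representation by a character $\chi$ with $\chi^2=1$. So $\pi$ has a Jacquet--Langlands transfer $\pi^B$.

We claim that the finite part of $\pi^B$ has a nonzero vector fixed by $\hat\OO_\fc^\times$, and we check this prime by prime. If $v\notin R$ splits in $M$, a translate of the newvector works. If $v\notin R$ is inert, the local root number of $\pi_v$ over $M_v$ is $(-1)^{n_v}$. Our choice of $B_v$ is then the one for which $\pi^B_v$ has a nonzero $M_v^\times$-invariant linear form, by the theorem of Tunnell and Saito \cite{Tunnell,Saito}. As $M_v^\times/K_v^\times$ is compact, there is an invariant vector. If $v\in R$ and $B_v$ is split, take an Eichler order of level $v^{n_v}$ inside a maximal order containing $\OO_{M,v}$. It contains $\OO_{\fc,v}$, and its units fix a newvector. If $v=\fq$ and $B_\fq$ is ramified, then $\pi^B_\fq=\chi\circ\mathrm{Nrd}$ is trivial on $\OO_{\fc,\fq}^\times$ by the choice of $\fc$.

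So there is a compact open subgroup $H=\prod H_v$ of $\hat B^\times$ that contains $\hat\OO_\fc^\times$ and fixes a nonzero vector. Let $N_H$ be the smooth projective Shimura curve over $K$ whose complex points, apart from cusps, are
$$
 B^\times\backslash\big((\Cc\setminus\mathbb{R})\times\hat B^\times/\hat K^\times H\big).
$$
It is irreducible over $K$. By Eichler--Shimura theory and Faltings's isogeny theorem, $E$ is a quotient of its Jacobian, and there is a finite $K$-morphism $\varphi\colon N_H\to E$, see \cite[\S\S3.1--3.2]{YZZ}.

Let $z_0\in\Cc\setminus\mathbb{R}$ be fixed by $M^\times$, and consider the CM points $[z_0,b]$ with $b\in B_\fp^\times\cong\mathrm{GL}_2(\Qq_p)$. By Shimura's reciprocity law they are defined over $M^{\rm ab}$, and the id\`ele class group acts by left multiplication on $b$. Each of them is fixed by $\hat K^\times\hat\OO_{\fc\fp^k}^\times$ for large $k$, so it lies in $N_H(L)$. The stabilizer of $[z_0,b]$ is $M^\times(\hat M^\times\cap\hat K^\times bHb^{-1})$. Its index is unbounded as $b$ varies, because $(M_\fp^\times\cap K_\fp^\times bH_\fp b^{-1})/K_\fp^\times$ becomes arbitrarily small. Since $\varphi$ is finite, $E(L)$ contains points of unbounded degree. In particular it is not finitely generated.

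The curve $E$ has no complex multiplication, as $j(E)$ is not integral. Since $L/M$ is abelian, Serre's open image theorem \cite{Serre72} shows that the torsion subgroup of $E(L)$ is finite, of order $t$ say. We conclude by a saturation argument, cf.\ \cite{Moon}. For a finite extension $F$ of $M$ in $L$, let $\Omega_F$ be the group of points of $E(L)$ that have a positive multiple in $E(F)$. If $P\in\Omega_F$ and $\sigma\in\Gal(L/F)$, then $\sigma P-P$ is torsion, so $tP\in E(F)$. Thus $\Omega_F$ is finitely generated and hence different from $E(L)$. It follows that the rank of $E(F)$ is unbounded. Finally, $\Omega_F/m\Omega_F$ has at least $m^{\mathrm{rank}\,E(F)}$ elements and injects into $E(L)/mE(L)$.
\end{proof}

We now pass from the fibers to the total space, following the pattern of the fibration theorem of \cite{BFP14}. As HP is a birational invariant, the next statement gives Theorem \ref{int:EF}.

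\begin{proposition}\label{EF:main}
Let $U\subseteq\Aa^n_K$ be open and nonempty, and let $\EEE\to U$ be an elliptic curve with nonconstant $j$-invariant whose generic fiber has no isogeny of prime degree over $\oQ(U)$. Then $\EEE$ has HP over a $\Zz_p$-extension of a finite extension of $K$.
\end{proposition}

\begin{proof}
Choose a $K$-rational line on which $j$ is defined and nonconstant, and a prime $\fq\neq\fp$ such that $j$ has a $K_\fq$-rational pole on the projective closure of this line. Then
$$
 \Sigma=\{u\in U(K): v_\fq(j(u))<0\}
$$
is nonempty and $\fq$-adically open. So it is not thin, by weak approximation and \cite[Thm.~3.5.3]{Serre}. The non-modular elliptic curves over $K$ have only finitely many $j$-invariants \cite[Thm.~5]{FLS}. After shrinking $U$ we may thus assume that $\EEE_u$ is modular for all $u\in\Sigma$. Let $L$ be the field that Lemma \ref{EF:tower} attaches to $\fq$. By Lemma \ref{RU:small}, $\Sigma$ is not thin in $U_L$.

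Let $C\subsetneq\EEE_L$ be closed, and let $Y_1,\dots,Y_r$ be covers of $\EEE_L$ of degree $>1$. According to the generic fiber of $Y_i\to U_L$ there are three cases.
\begin{enumerate}[(a)]
\item It is not geometrically irreducible. Then $Y_i\to U_L$ factors through a cover of $U_L$ of degree $>1$, so the image of $Y_i(L)$ in $U(L)$ is thin.
\item It is geometrically irreducible of genus at least $2$. Then $Y_{i,u}\to(\EEE_u)_L$ is a ramified cover for all $u$ in a dense open subset of $U$.
\item It is geometrically irreducible of genus $1$. Then its Jacobian is isogenous to the generic fiber of $\EEE_L$. By hypothesis this isogeny is, up to isomorphism, multiplication by some $m_i\geq2$. So for all $u$ in a dense open subset of $U$, the image of $Y_{i,u}(L)$ is empty or a coset of $m_i\EEE_u(L)$.
\end{enumerate}
Choose $u\in\Sigma$ with $\EEE_u\not\subseteq C$, outside the thin sets from (a) and inside the open sets from (b) and (c). By Lemma \ref{EF:tower} the subgroups $m_i\EEE_u(L)$ have infinite index. By B.~H.~Neumann's lemma, finitely many cosets of such subgroups do not cover a group. So there is $P\in\EEE_u(L)$ outside all the cosets from (c).

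Let $m$ be the product of the $m_i$, and let $Q\in\EEE_u(L)$ have infinite order. The infinite set $P+m\Zz Q$ also avoids the cosets from (c). It lies in $\EEE_u(F)$ for some number field $F\subseteq L$. By Faltings's theorem it is not strongly thin in $(\EEE_u)_F$, and by Lemma \ref{RU:small} it is not strongly thin in $(\EEE_u)_L$. So it contains a point outside $C$ that does not lift to the covers from (b). This point lifts to no $Y_i(L)$.
\end{proof}

\begin{example}\label{EF:ex}
Let $d\geq1$, and let $a,b\in\Qq[t]$ have degrees $4d$ and $6d$, with $4a^3+27b^2$ squarefree of degree $12d$. The elliptic surface
$$
 y^2=x^3+a(t)x+b(t)
$$
is a K3 surface for $d=2$ and has Kodaira dimension one for $d\geq3$. All its singular fibers are of type $I_1$. An isogeny of prime degree $\ell$ over $\oQ(t)$ would turn each of them into a fiber of type $I_\ell$. This is impossible, because isogenous complex elliptic surfaces have the same Euler number. So for every prime $p$ the surface has HP over a $\Zz_p$-extension of a number field.
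\end{example}

\begin{question}
Does every K3 surface over a number field have HP over $\Qq_S$ for $S$ large?
\end{question}

\end{document}
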